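\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\s}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\er}{\mathcal{O}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\begin{frontmatter}

\title{Limit Sets and Exact Cyclicity of Cusp-Fold Singularities\\ in 3D Filippov Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study 3D Filippov systems near an invisible cusp-fold singularity. When the two vector fields are anti-collinear there and a certain index is nonzero, Cespedes, Cristiano and Gomide found a thin region of parameters with a unique one-loop crossing limit cycle. We remove the condition on the index, treat all small parameters and any number of loops, and allow sliding.

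For every unfolding, we prove that a trajectory which stays near the singularity and avoids the double tangency point converges to a point or to a one-loop closed trajectory. All cycles, crossing or sliding, lie on a single $C^1$ branch whose slope decides their stability. We find the exact number of crossing limit cycles that can bifurcate, for every degree of degeneracy.

We also find the exact number of limit cycles of all types, unless two explicit coefficients vanish together, and the bifurcation set of cycles in codimension two. For an open class of singularities two cycles coexist and merge in a saddle-node, which may pass exponentially close to the double tangency point.
\end{abstract}

\begin{keyword}
Filippov systems \sep cusp-fold singularity \sep limit set \sep cyclicity \sep crossing limit cycle \sep sliding cycle
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}

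A Filippov system $Z=(X,Y)$ consists of two smooth vector fields acting on opposite sides of a switching manifold $\s$, see \cite{F}. In dimension three, its most intricate local dynamics occurs near points where both fields are tangent to $\s$. The best known such point is the T-singularity, where both contacts are invisible folds \cite{T}. When $X$ and $Y$ become anti-collinear at a T-singularity, a crossing limit cycle (CLC) generically bifurcates \cite{CJ,CPFP}, and a sufficiently degenerate model produces any number of them \cite{CT}.

The cusp-fold singularity arises when one of the two contacts becomes cubic. Its planar counterpart was unfolded in \cite{BCT}, and asymptotic stability in a three-dimensional family was studied in \cite{CTT}. The work closest to ours is that of Cespedes, Cristiano and Gomide \cite{CCG}. Their main result, \cite[Theorem 5]{CCG}, concerns an anti-collinear cusp-fold whose index $L_0$ is nonzero. It gives a unique \emph{one-loop} CLC for parameters between two tangent curves. The cycle is born at a T-singularity on the first curve and becomes a fold-regular polycycle on the second.

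That theorem does not address cycles with several loops, other recurrent motions, sliding cycles, or the case $L_0=0$. Stability is discussed in \cite{CCG} only for a toy model. In that model a multiplier $-1$ occurs away from the singularity, which leads the authors to raise the possibility of period doubling and chaos. Our aim is to settle these questions near the singularity. We take from \cite{CCG} the use of Vishik's coordinates \cite{V} and of half-return maps. We add an invariant cone argument which survives sliding, and a uniform analysis of sliding segments that pass close to the double tangency point.

Our contributions are the following.
\begin{itemize}
\item[(i)] A Poincar\'e--Bendixson theorem for every unfolding of every invisible cusp-fold, valid for trajectories that avoid the double tangency point. In particular all local cycles have one loop, and there is no local period doubling. See Theorems \ref{thm:nf} and \ref{thm:limit}.
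\item[(ii)] One scalar equation that gives all crossing and sliding cycles and their stability, again with no nondegeneracy condition. See Theorem \ref{thm:branch}.
\item[(iii)] The bifurcation set of cycles in codimension two. It depends on $A=-L_0/2$ and on a second coefficient $B$. See Theorem \ref{thm:diagram}.
\item[(iv)] The exact crossing cyclicity in all cases, and the exact total cyclicity whenever $(A,B)\neq(0,0)$. This covers every singularity to which \cite[Theorem 5]{CCG} applies. See Theorem \ref{thm:cycl}.
\end{itemize}
We do not determine the total cyclicity when $A=B=0$, a case of codimension four.

\section{Preliminaries}

Smooth means $C^\infty$. Let $\s=f^{-1}(0)\subset\mathbb R^3$, where $0$ is a regular value of $f$. A \textbf{trajectory} of $Z=(X,Y)$ is an absolutely continuous curve whose velocity is, almost everywhere, $X$ where $f>0$, $Y$ where $f<0$, and a convex combination of $X$ and $Y$ on $\s$. Multiplying $Y$ by a positive function only reparametrizes trajectories.

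Write $Xf$ for the Lie derivative. The \textbf{tangency sets} are $S_X=\s\cap\{Xf=0\}$ and $S_Y=\s\cap\{Yf=0\}$. The rest of $\s$ splits into the \textbf{crossing region} $\s^c=\{Xf\,Yf>0\}$, the \textbf{sliding region} $\s^s=\{Xf<0<Yf\}$ and the \textbf{escaping region} $\s^e=\{Yf<0<Xf\}$. Motion inside $\s\setminus(S_X\cap S_Y)$ follows the field $F^N/(Yf-Xf)$, where
\[
F^N=(Yf)X-(Xf)Y .
\]
The zeros of $F^N$ in $\s^s\cup\s^e$ are the \textbf{pseudo-equilibria}.

\begin{definition}
A point $p\in\s$ is an \textbf{invisible cusp-fold singularity} if $S_X\pitchfork S_Y$ at $p$ and, at $p$,
\[
Xf=X^2f=Yf=0,\quad X^3f\neq0,\quad Y^2f>0,\quad \det(\nabla f,\nabla Xf,\nabla X^2f)\ne0 .
\]
It is \textbf{anti-collinear} if $Y(p)$ is a negative multiple of $X(p)$.
\end{definition}

An \textbf{$X$-arc} is an orbit segment of $X$ with endpoints on $\s$ and interior in $\{f>0\}$. A \textbf{$Y$-arc} is defined likewise in $\{f<0\}$. A \textbf{loop} is an $X$-arc, followed by a $Y$-arc, followed by a possibly trivial sliding segment.

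\begin{definition}
A \textbf{cycle} is a nonconstant periodic trajectory that does not meet $S_X\cap S_Y$. It is a \textbf{crossing cycle} if it meets $\s$ only in $\s^c$, and a \textbf{sliding cycle} if it contains a nontrivial segment in $\s$. A one-loop cycle without sliding that passes through a point of $S_X$ is a \textbf{fold-regular polycycle}.
\end{definition}

Points of $S_X\cap S_Y$ are excluded because uniqueness can fail there in both time directions, and closed trajectories through them may come in continua, see \cite{CJ}.

\begin{definition}
An \textbf{unfolding} of $Z_0$ is a family $Z_\lambda$ depending smoothly on finitely many parameters. The \textbf{cyclicity} of $Z_0$ at $p$ is the supremum of the integers $n$ with the following property: for some unfolding and every neighborhood $U$ of $p$, there are arbitrarily small $\lambda$ for which $Z_\lambda$ has $n$ isolated cycles in $U$. The \textbf{crossing cyclicity} counts only crossing cycles.
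\end{definition}

We use three classical results.
\begin{itemize}
\item \emph{Forward uniqueness} \cite[\S10]{F}. Trajectories are unique in forward time in any region in which each point of $\s$ satisfies $Xf<0$ or $Yf>0$.
\item \emph{Malgrange's Preparation Theorem} \cite[Ch.~IV]{GG}. If $F(t,\xi)$ is smooth and $F(\cdot,0)$ has a zero of finite order $n$ at $0$, then near the origin $F$ is a nonvanishing smooth function times a monic polynomial of degree $n$ in $t$, with coefficients smooth in $\xi$.
\item \emph{Whitney's theorem on even functions}, with parameters \cite{W}, \cite[Ch.~IV]{GG}. A smooth germ $F(a,\xi)$ that is even in $a$ is a smooth function of $(a^2,\xi)$.
\end{itemize}

\section{Main Results}

We begin with a variant of the normal form of \cite{V,CCG}, in which one coordinate is a first integral of $X$.

\begin{theorem}\label{thm:nf}
Let $p$ be an invisible cusp-fold singularity of $Z_0=(X_0,Y_0)$ and let $Z_\lambda$ be an unfolding.
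\begin{itemize}
\item[(a)] If $p$ is not anti-collinear, it has a neighborhood which, for small $\lambda$, every trajectory leaves in both time directions.
\item[(b)] If $p$ is anti-collinear, reverse time in case $X_0^3f(p)>0$. After multiplying $Y_\lambda$ by a positive function, there are coordinates $(x,r,z)$, smooth in $\lambda$, in which
\begin{equation}\label{nf}
Z_\lambda=\begin{cases} X=\bigl(1,\,0,\,(r-x^2)/2\bigr), & z>0,\\ Y=(-1,\,\varphi,\,g), & z<0.\end{cases}
\end{equation}
Here $\varphi$ and $g$ are smooth functions of $(x,r,z,\lambda)$. For $\lambda=0$ we have $p=0$, $\varphi(0)=g(0)=0$ and $\gamma:=-g_x(0)>0$.
\end{itemize}
\end{theorem}

From now on we consider case (b), with the time direction of \eqref{nf}. The curves $S_X$ and $S_Y$ meet at a single point $q=(c,c^2,0)$. It is a T-singularity if $c>0$ and a visible-invisible fold-fold if $c<0$. Put $\mu=\varphi(q)$. We make $c$ and $\mu$ independent parameters by replacing $g$ with $g-g(c,c^2,0)$ and $\varphi$ with $\varphi-\varphi(c,c^2,0)+\mu$. The resulting family $Z_{c,\mu,\lambda}$ contains the given unfolding.

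\begin{theorem}\label{thm:limit}
There are a neighborhood $U$ of the origin and $\e>0$ such that the following holds for $|(c,\mu,\lambda)|<\e$.
\begin{itemize}
\item[(a)] Every cycle in $U$ consists of exactly one loop.
\item[(b)] If a trajectory stays in $U\setminus\{q\}$ for all positive times, its $\omega$-limit set is $q$, a single pseudo-equilibrium, or a single one-loop closed trajectory, which may pass through $q$. The same holds for negative times and $\alpha$-limit sets.
\end{itemize}
\end{theorem}

With all derivatives taken at the origin for $Z_0$, put $k=\varphi_x/g_x$, $\chi=\varphi-kg$ and
\begin{equation}\label{AB}
A=\frac13\Bigl((1+\varphi_x)\chi_r+g_x\chi_z+\frac12\chi_{xx}\Bigr),\qquad B=\frac{k-2\chi_r}{24}.
\end{equation}
The \textbf{width} of a cycle is the maximum of $x-c$ on it. We write $\xi_+=\max(\xi,0)$.

\begin{theorem}\label{thm:branch}
After reducing $U$ and $\e$, there are $w_0>0$ and a function $M(w;c,\lambda)$, defined for $(-3c)_+<w<w_0$ and $C^1$ in $w$, with the following properties.
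\begin{itemize}
\item[(a)] Each solution of $M(w;c,\lambda)=\mu$ gives one cycle $\Gamma_w$ of $Z_{c,\mu,\lambda}$. It has width $w$ and lies within distance $\er(w)$ of $q$. Every cycle in $U$ is one of these.
\item[(b)] For $c>0$ there is $w^*=3c+\er(c^2)$ such that $\Gamma_w$ is a crossing cycle if $w<w^*$, a fold-regular polycycle if $w=w^*$, and a sliding cycle if $w>w^*$. For $c\le0$ it is a sliding cycle.
\item[(c)] As $(w,c,\lambda)\to0$,
\begin{equation}\label{Masym}
M(w;c,\lambda)=-Aw^2-B(w-3c)_+^2+o(w^2).
\end{equation}
\item[(d)] A crossing or sliding cycle $\Gamma_w$ is attracting if $M'(w)>0$ and unstable if $M'(w)<0$. In the latter case a crossing cycle is a hyperbolic saddle.
\item[(e)] There is a smooth germ $N(t;c,\lambda)$ at the origin such that $M=N(a^2;c,\lambda)$ for $w\le w^*$, where $2a$ is the time that $\Gamma_w$ spends in $z<0$. The function $M(\cdot\,;0,0)$ is smooth up to $w=0$.
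\end{itemize}
\end{theorem}

In codimension two, the shape of $M$ is determined by $A$ and $B$. When $B\ne0$ we write $\theta=-A/B$.

\begin{theorem}\label{thm:diagram}
Suppose that $A(A+B)(A+4B)\neq0$, and let $w_0$ and $\e$ be small. Then $M(\cdot\,;c,\lambda)$ has a critical point if and only if $B\neq0$ and
\[
c>0,\ \ 0<\theta<1,\qquad\text{or}\qquad c<0,\ \ 1<\theta<4 .
\]
This point is unique and nondegenerate, and it corresponds to a sliding cycle. Cycles bifurcate exactly at the following values of $\mu$.
\begin{enumerate}
\item For $c>0$ and $\mu=0$, a crossing cycle shrinks to $q$.
\item For $c>0$ and $\mu=-9Ac^2+o(c^2)$, a crossing cycle becomes a sliding cycle through a polycycle.
\item For $c<0$ and $\mu=-9(A+4B)c^2+o(c^2)$, a sliding cycle ends at a closed trajectory through $q$.
\item At the critical value of $M$, when there is one, two sliding cycles merge in a saddle-node. If $\theta\le2$, this value is $-9ABc^2/(A+B)+o(c^2)$. If $2<\theta<4$, it is $-9(A+4B)c^2+o(c^2)$, and the sliding segment of the double cycle ends at distance
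\[
\exp\Bigl(-\frac{1}{|c|}\Bigl(8\gamma\,\frac{\theta-2}{4-\theta}+o(1)\Bigr)\Bigr)
\]
from $q$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the coordinates and notation of \cite{CCG}, $c$ has the same meaning and $\mu=2(\beta_{0,0,0}/\alpha_{0,0,0}-c)$. Comparing their reduced equation with \eqref{Masym} gives $A=-L_0/2$. Items 1 and 2 are thus the two curves of \cite[Theorem 5]{CCG}. Item 2 reads $\beta_{0,0,0}=\alpha_{0,0,0}(c+\frac94L_0c^2)+o(c^2)$. The constant $9/4$ agrees with the proof in \cite{CCG}, although the statement there prints $3/2$.
\end{remark}

\begin{definition}
The \textbf{crossing order} $\nu_c\in\{1,2,\dots,\infty\}$ is the order of $N(\cdot\,;0,0)$ at $0$. If it is finite, we write $N(t;0,0)=-A_*t^{\nu_c}+\cdots$. The \textbf{sliding order} $\nu_s\in\{2,3,\dots,\infty\}$ is the order of $M(\cdot\,;0,0)$ at $0$.
\end{definition}

Both orders are computed from $Z_0$ alone. By \eqref{Masym}, $\nu_c=1$ exactly when $A\neq0$, and $\nu_s=2$ exactly when $A+B\ne0$.

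\begin{theorem}\label{thm:cycl}
The crossing cyclicity of an anti-collinear invisible cusp-fold singularity equals $\nu_c$. If $\nu_c<\infty$ and $(A,B)\ne(0,0)$, its cyclicity equals
\[
\begin{cases}
1, & \text{if } A(A+4B)>0,\\
\nu_s, & \text{if } A\neq0 \text{ and } A(A+4B)\le0,\\
\nu_c, & \text{if } A=0 \text{ and } A_*B>0,\\
\nu_c+1, & \text{if } A=0 \text{ and } A_*B<0.
\end{cases}
\]
The upper bounds count all cycles, isolated or not.
\end{theorem}

\section{A Toy-Model Application}

The model of \cite[Section 4.1]{CCG} is
\[
X=(1,\ x+\alpha,\ -y),\qquad Y=(-1,\ -\beta,\ -x-by),\qquad \s=\{z=0\}.
\]
Take $x+\alpha$ as the new $x$ and put $r=x^2-2y$. This gives \eqref{nf} with $\varphi=2\beta-2x$ and $g=\alpha-x-b(x^2-r)/2$. Hence $c=\alpha$, $\mu=2(\beta-\alpha)$, $k=2$, $\chi=b(x^2-r)$, and
\[
A=\frac{2b}3,\qquad B=\frac{1+b}{12},\qquad A+B=\frac{1+9b}{12},\qquad A+4B=\frac{1+3b}3 .
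\]
By Theorem \ref{thm:cycl}, the singularity at $\alpha=\beta=0$ has cyclicity $1$ if $b>0$ or $b<-1/3$. It has cyclicity $2$ if $-1/3\le b<0$ and $b\ne-1/9$, and at least $3$ if $b=-1/9$.

For example, let $-1/9<b<0$ and let $\alpha>0$ be small. The stable CLC found in \cite{CCG} exists for $0<\beta-\alpha<-3b\alpha^2+o(\alpha^2)$. By Theorems \ref{thm:branch} and \ref{thm:diagram}, it always coexists with a wider, unstable sliding cycle. Beyond the polycycle it continues as a stable sliding cycle, and the two cycles merge at
\[
\beta-\alpha=-\frac{3b(1+b)}{1+9b}\,\alpha^2+o(\alpha^2).
\]
The exponentially close saddle-node of Theorem \ref{thm:diagram} occurs for $-1/3<b<-1/5$ and $\alpha<0$.

\section{Proofs of the main results}

The constants in $\er(\cdot)$ and $\asymp$ are uniform. The symbol $o(1)$ denotes a quantity that is uniformly small when the neighborhood and the parameters are small.

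\subsection{Proof of Theorem \ref{thm:nf}}

The vectors $X_0(p)$ and $Y_0(p)$ are nonzero. If they are not anti-collinear, some linear function is positive on both. It then grows at a rate bounded below along every trajectory near $p$, which proves (a).

For (b), assume $X_0^3f(p)<0$ and take flow-box coordinates for $X_\lambda$. Apply Malgrange's theorem to $f$, and translate the flow variable to remove the quadratic term of the cubic. We obtain $X_\lambda=\partial_x$, and $f$ is a positive multiple of
\[
z=h+rx/2-x^3/6,
\]
where $h$ and $r$ are first integrals of $X_\lambda$. At $p$, the differentials of $f$, $Xf$, $X^2f$ are triangular combinations of $dh$, $dr$, $dx$. The determinant condition therefore says that $(x,r,z)$ are coordinates, and $X_\lambda$ has the form \eqref{nf} in them. Since $Y_0(p)$ is a negative multiple of $\partial_x$, we may divide $Y_\lambda$ by $-Y_\lambda x$. Finally, $-g_x(0)=Y^2z(0)>0$. \qed

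\subsection{Proof of Theorem \ref{thm:limit}}

We first describe the three pieces of a loop. We then compare consecutive loops, and finally show that a sequence of loops converges.

\subsubsection{Step 1: Arcs and sliding segments}

We use $(x,r)$ as coordinates on $\s$ and put $y=(x^2-r)/2=-Xz$. Thus $\s^s=\{y>0,\ g>0\}$ and $\s^e=\{y<0,\ g<0\}$.

An $X$-arc from $(u,r)$ to $(v,r)$ lies on the cubic $z=-(x-u)(x-v)(x+u+v)/6$. Hence $u<v$ are the ends of an $X$-arc if and only if
\begin{equation}\label{Xarc}
u^2+uv+v^2=3r,\qquad 2u+v\ge0 .
\end{equation}
In that case $r=s^2$ with $s>0$, and $(u+2v)^2=12s^2-3u^2$. The critical points of the cubic are $\pm s$, so
\begin{equation}\label{Xarc2}
-s\le u<s<v\le2s,\qquad 3s\le u+2v\le 4s .
\end{equation}
The arc that starts at the visible fold $(-s,s^2)$ ends at $(2s,s^2)$.

\begin{lemma}\label{lem:Y}
There are coordinates $(a,\rho)$ on $\s$ and smooth functions $m(t,\rho)$, $D(t,\rho)$, all smooth in the parameters, such that the $Y$-arcs are
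\[
(m+a,\ \rho-aD)\longrightarrow(m-a,\ \rho+aD),\qquad a>0,\quad t=a^2 .
\]
These endpoints have coordinates $(a,\rho)$ and $(-a,\rho)$. On $\s$ we have $\sgn g=-\sgn a$ and $\partial a/\partial x=1+o(1)$. Moreover $m(0,c^2)=c$ and $D(0,c^2)=\mu$. For $Z_0$ at the origin, $D_\rho=\chi_r$ and $D_t+D_\rho/3=A$.
\end{lemma}

\begin{proof}
Divide the $z$-component of the flow of $Y$ by the time. The Implicit Function Theorem then gives the usual smooth involution $\sigma$ of $\s$, which exchanges the ends of each $Y$-arc and fixes $S_Y$. For $Z_0$, its derivative at $0$ reverses $\partial_x$. Hence $a=(x-x\circ\sigma)/2$ and $\rho=(r+r\circ\sigma)/2$ are coordinates, in which $\sigma(a,\rho)=(-a,\rho)$. The function $x-a$ is even in $a$ and $r-\rho$ is odd. Whitney's theorem gives $x=m+a$ and $r=\rho-aD$.

An arc takes time $2a$, so $D$ is the mean of $\varphi$ along it. In particular $D=\mu$ at $q$. The mean of $g$ is zero, so $D$ is also the mean of $\varphi-kg$. For $Z_0$ and $\rho=\er(a^2)$, we have $m=\er(a^2)$ and, along the arc,
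\[
z=g_x(a^2-x^2)/2+\er(a^3),\qquad r=\rho+\varphi_x(a^2-x^2)/2+\er(a^3).
\]
Since $\chi_x(0)=0$, averaging $\chi$ gives
\[
D=\chi_r\rho+\bigl(\varphi_x\chi_r+g_x\chi_z+\chi_{xx}/2\bigr)a^2/3+\er(a^3).\qedhere
\]
\end{proof}

Put $\psi=g-y$ and $\kappa=y/\psi$ on $\s$. Then $F^N=(\psi,y\varphi)$. Since $(\psi,y)$ are coordinates centered at $q$, we can write $\varphi=\mu+\varphi_1\psi+\varphi_2y$ on $\s$. Here $\varphi_1,\varphi_2$ are smooth and independent of $\mu$, and $\varphi_1=k+o(1)$. Where $\psi>0$, the sliding orbits solve
\begin{equation}\label{slide}
\frac{dr}{dx}=\Psi(x,r):=\kappa\varphi=\mu\kappa+y(\varphi_1+\kappa\varphi_2).
\end{equation}
The visible folds in $\overline{\s^s}\setminus\{q\}$ are the points $(-s,s^2)$ with $s>(-c)_+$.

\begin{lemma}\label{lem:S}
For $s>(-c)_+$, the backward sliding orbit of $(-s,s^2)$ is a graph $r=\rr(x;s)$, $x\le-s$, contained in $\s^s$ for $x<-s$. Along it,
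\begin{equation}\label{slideest}
\psi=(\gamma+o(1))(c-x),\qquad 0\le\kappa\le2|x|/\gamma,\qquad y=(1+o(1))(x^2-s^2)/2,
\end{equation}
and
\begin{equation}\label{rs}
\partial_s\rr(x;s)=2s\exp\int_{-s}^x\Psi_r\,dx>0 .
\end{equation}
\end{lemma}

\begin{proof}
At the fold, $\kappa=0$ and $\psi=(\gamma+o(1))(c+s)>0$. While $0\le\kappa\le1$, we have
\[
\frac{d\psi}{dx}=-\gamma+o(1),\qquad \frac{dy}{dx}=x-\frac{\kappa\varphi}2,\qquad \frac{d\kappa}{dx}=\frac{x+(\gamma+o(1))\kappa}{\psi}.
\]
Let $x$ decrease from $-s$. Then $\psi$ increases. The function $y$ cannot return to $0$, because $dy/dx<0$ there. The function $\kappa-2|x|/\gamma$ cannot reach $0$, because its $x$-derivative is positive there. Integration gives \eqref{slideest}. Formula \eqref{rs} follows from the variational equation, since $\Psi(-s,s^2)=0$.
\end{proof}

\begin{lemma}\label{lem:structure}
A half-trajectory in $U\setminus\{q\}$ either converges to $q$ or to a pseudo-equilibrium, or else it contains an infinite sequence of consecutive loops running in the corresponding time direction. The sliding segments of these loops lie on the graphs of Lemma \ref{lem:S}.
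\end{lemma}

\begin{proof}
Suppose first that it eventually stays in $\s$ and is not constant. It then follows a half-orbit of $F^N$. For $Z_0$, the eigenvalues of $DF^N(0)$ are $-\gamma$ and $0$. In linear coordinates that diagonalize this matrix, the velocity $V$ of the orbit satisfies $\dot V_1=-\gamma V_1+o(|V|)$ and $\dot V_2=o(|V|)$. So $V_1^2-V_2^2$ has negative derivative wherever it vanishes, and it changes sign at most once. Eventually one component of $V$ dominates and keeps its sign. The corresponding coordinate is monotone and bounded. Thus the half-orbit has finite length and converges to a zero of $F^N$.

Otherwise there are arcs at arbitrarily large $|t|$, because $|\dot x|=1$ off $\s$. Every arc ends at a point with $y>0$ or $g>0$, where forward uniqueness holds. If this point is in $\s^c$, an arc of the other field follows. If not, it is in $\overline{\s^s}\setminus\{q\}$. On the boundary of this set, the sliding field equals $Y$ where $g=0$, with $\dot g>0$. It equals $X$ where $y=0$, with $\dot y=x$, and $\ddot y=1$ at the cusp. So the trajectory slides until it reaches a visible fold, where an $X$-arc starts.

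By Lemma \ref{lem:S}, a sliding segment that reaches such a fold lies in $x<0$. Since $X$-arcs end in $x>0$, sliding that begins at the end of an $X$-arc never stops. Hence in the present case every $X$-arc is followed by a $Y$-arc.
\end{proof}

\subsubsection{Step 2: Consecutive loops}

Loop $n$ begins with an $X$-arc from $(u_n,r_n)$ to $(v_n,r_n)$. Put $s_n=\sqrt{r_n}$ and $\tau_n=v_n-u_n$. Its $Y$-arc has data $a_n,\rho_n,m_n,D_n$ and ends at
\[
(\bar u_n,\bar r_n)=(v_n-2a_n,\ r_n+2a_nD_n).
\]
We say that the loop \emph{slides} if its sliding segment is nontrivial. In all cases $u_{n+1}=\max(\bar u_n,-s_{n+1})$. Define
\[
e_n=v_{n+1}-v_n,\qquad d_n=\frac{r_{n+1}-r_n}{2a_n},
\]
so that $d_n=D_n$ if the loop does not slide.

We need a rough estimate for a single loop. Let $\ell\ge\max(a_n,s_n)$ be small. By Lemma \ref{lem:Y}, both $m_n-c$ and $D_n-\mu$ are $\er(a_n^2+|\rho_n-c^2|)$. Since $m_n$ and $\rho_n=s_n^2+a_nD_n$ are $\er(\ell)$, this gives first $c=\er(\ell)$, and then $\rho_n-c^2=\er(\ell^2+\ell|D_n|)$. The sliding segment lies in $-2a_n<x<0$, where \eqref{slideest} applies. Therefore
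\begin{equation}\label{rough}
m_n-c,\quad D_n-\mu,\quad d_n-\mu,\quad \Psi\qquad\text{are all}\quad \er(\ell^2+\ell|\mu|),
\end{equation}
where $\Psi$ is evaluated on any of the graphs of Lemma \ref{lem:S}, for $|x|\le2\ell$.

\begin{lemma}\label{lem:key}
There are numbers $\omega_n\in(0,1]$, with $a_n+a_{n+1}=o(\omega_n)$, such that
\begin{equation}\label{I}
|e_{n+1}|\le(1-\omega_n)|e_n|+40\,\omega_n|d_{n+1}|+o(\omega_n)(|e_n|+|d_n|).
\end{equation}
Also $a_{n+1}-a_n=\er(|e_n|+|d_n|)$, and at least one of the following holds:
\begin{itemize}
\item[(i)] $|d_{n+1}-d_n|\le o(\omega_n)(|e_n|+|d_n|)$;
\item[(ii)] $|e_{n+1}|\le7|d_{n+1}|$, and $\sgn d_{n+1}=\sgn d_n$ provided that $|e_n|\le100|d_n|$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $n=0$. Write $\Delta m=m_1-m_0$, and likewise for the other quantities. Put $b=a_0+a_1$, $W=|e_0|+|d_0|$, and
\[
P=\frac{(u_1+2v_1)+(u_2+2v_2)}2,\qquad \omega=\omega_0=\frac{\tau_1+\tau_2}{2P}.
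\]
By \eqref{Xarc2}, $0<P\le2(s_1+s_2)$. The number $(1-\omega)P$ is the mean of $2u_1+v_1$ and $2u_2+v_2$, so $\omega\in(0,1]$.

\emph{Lower bounds for $\omega$.} The coordinate $a$ is negative at the start of $X$-arc $1$, and it equals $-a_0$ there if loop $0$ does not slide. It equals $a_1$ at the end. Hence $\tau_1\ge a_1/2$ always, and $\omega\ge b/(4P)$ if loop $0$ does not slide.

If loop $0$ slides, then $\tau_1=3s_1$ and $\tau_2\ge v_2-v_1\ge s_2-2s_1$. If loop $1$ slides, then $\tau_2=3s_2$ and $2a_1>v_1>s_1$, so $\tau_1\ge s_1/4$. Thus
\begin{equation}\label{omega}
\omega\ge1/16\quad\text{if loop $0$ or loop $1$ slides.}
\end{equation}
In every case $b=o(\omega)$.

\emph{The $Y$-arcs.} We have $\Delta\rho=2a_0d_0+a_1\Delta D+D_0\Delta a$. Since $m$ and $D$ are Lipschitz in $(a^2,\rho)$,
\[
|\Delta m|+|\Delta D|=\er\bigl(b|\Delta a|+b|d_0|+|D_0\Delta a|\bigr).
\]
Together with $\Delta a=e_0-\Delta m$, this gives $\Delta a=\er(W)$. If loop $0$ does not slide, then $|D_0\Delta a|\le b|d_0|$. If it slides, we use $D_0=o(1)$ and \eqref{omega}. Either way,
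\begin{equation}\label{mD}
|\Delta m|+|\Delta D|=o(\omega)W .
\end{equation}

\emph{Proof of \eqref{I}.} Subtracting the equations \eqref{Xarc} for arcs $1$ and $2$ gives
\[
3(r_2-r_1)=Pe_1+(1-\omega)P(u_2-u_1).
\]
Here $|u_2-u_1|\le|\Delta\bar u|+|s_2-s_1|$ and $\Delta\bar u=2\Delta m-e_0$. Also $|s_2-s_1|\le2|r_2-r_1|/P$ and $|r_2-r_1|=2a_1|d_1|\le8\omega P|d_1|$. With \eqref{mD}, this proves \eqref{I}.

\emph{The alternative.} If neither loop slides, (i) follows from \eqref{mD}. Assume that at least one slides, so that \eqref{omega} holds. Put $\ell=\max(a_0,a_1,s_0,s_1)$. If $|\mu|\ge\ell^{3/2}$, then $d_0$ and $d_1$ both equal $\mu(1+o(1))$ by \eqref{rough}, and (i) holds. If $|\mu|<\ell^{3/2}$, then $d_0,d_1,D_0,D_1$ are $\er(\ell^{3/2})$, so (i) also holds when $|e_0|\ge\ell^{5/4}$.

There remains the case $|\mu|<\ell^{3/2}$, $|e_0|<\ell^{5/4}$. Then the sliding graphs have slope $\er(\ell^2)$, and $\Delta a$, $s_1-s_0$, $s_2-s_1$ are $\er(\ell^{5/4})$. If loop $j$ slides, then $-c<s_{j+1}$, so
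\[
s_j/2<a_j=v_j-m_j\le2s_j+s_{j+1}+\er(\ell^2).
\]
Hence $a_0,a_1,s_0,s_1,s_2\asymp\ell$, with $a_1/a_0=1+o(1)$ and $a_1\le(3+o(1))s_1$. Moreover,
\begin{equation}\label{landing}
\Delta\bar u=\er(W),\qquad \Delta\bar r=2a_0d_0+2a_1\Delta D+2D_0\Delta a=2a_0d_0+o(\ell)W .
\end{equation}

Suppose that loop $j$ slides and the other loop $j'$ does not. Since $\bar u_{j'}\ge-s_{j'+1}$, the sliding segment has $x$-length
\[
-s_{j+1}-\bar u_j\le|s_2-s_1|+|\Delta\bar u|=\er(W+|d_1|).
\]
Thus $2a_1d_1=r_2-r_1=\Delta\bar r+\er(\ell^2)(W+|d_1|)$, and \eqref{landing} gives (i).

Suppose that both loops slide. Then $e_1=2(s_2-s_1)=4a_1d_1/(s_1+s_2)$, so $|e_1|\le7|d_1|$. At $x_0=\min(\bar u_0,\bar u_1)$, \eqref{landing} gives
\[
\rr(x_0;s_2)-\rr(x_0;s_1)=\Delta\bar r+\er(\ell^2)|\Delta\bar u|=2a_0d_0+o(\ell)W .
\]
By \eqref{rs}, the left side has the sign of $d_1$. If $|e_0|\le100|d_0|$, the right side has the sign of $d_0$. This is (ii).
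\end{proof}

\subsubsection{Final Step: Convergence}

Consider a sequence of loops that is infinite forward or backward. Call $n$ \emph{good} if $|e_n|\le100|d_n|$.

If $n$ is good, then $n+1$ is good and $\sgn d_{n+1}=\sgn d_n$. This is immediate in case (ii) of Lemma \ref{lem:key}. In case (i) we have $d_{n+1}=(1+o(\omega_n))d_n$, and \eqref{I} gives
\[
|e_{n+1}|\le\bigl(100-60\omega_n+o(\omega_n)\bigr)|d_{n+1}|.
\]
If neither $n$ nor $n+1$ is good, \eqref{I} gives $(1-0.4\,\omega_n)|e_{n+1}|\le(1-\omega_n+o(\omega_n))|e_n|$. Hence $|e_{n+1}|\le(1-\omega_n/2)|e_n|$.

So the indices that are not good all precede the good ones. Over the former, $\sum\omega_n|e_n|$ is finite by telescoping. Over the latter, $r_n$ is monotone and bounded, so $\sum a_n|d_n|$ is finite. Altogether,
\[
\sum_n a_n\bigl(|e_n|+|d_n|\bigr)<\infty .
\]
Thus $r_n$ converges and $\sum a_n|a_{n+1}-a_n|<\infty$. Each descent of $a_n$ across an interval $[a',a'']\subset(0,\infty)$ contributes at least $a'(a''-a')$ to this sum, so $a_n$ converges too. As $(a,r)$ are coordinates on $\s$, the endpoints of all the arcs converge.

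If $a_n\to0$, then $\tau_{n+1}\le e_n+2a_n\to0$. The loops shrink to a point of $S_X\cap S_Y$, that is, to $q$. Otherwise the arcs converge to nontrivial arcs. The sliding segments are uniformly Lipschitz solutions of \eqref{slide}, which by \eqref{slideest} is regular along them as long as $x<c$. So they converge as well, and the limit is a one-loop closed trajectory.

The loops cannot accumulate in finite time, because the trajectory would then reach $q$. This proves (b). For a cycle, the sequence of loops is periodic and convergent, hence constant. This proves (a). \qed

\subsection{Proof of Theorem \ref{thm:branch}}

By Theorem \ref{thm:limit}, only one-loop cycles need to be considered.

\subsubsection{Step 1: Cycles without sliding}

By \eqref{Xarc} and Lemma \ref{lem:Y}, these are the solutions of
\begin{equation}\label{cross}
D=0,\qquad E:=3\rho-3m^2-t=0,\qquad 0<a\le3m,
\end{equation}
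where $a=3m$ gives a polycycle. At the origin, $D_\mu=1$, $E_\mu=0$ and $E_\rho=3$. So the two equations are equivalent to $\rho=R(t;c,\lambda)$ and $\mu=N(t;c,\lambda)$, with $R$ and $N$ smooth. At $t=0$ we have $R=c^2$ and $N=0$. At the origin $R_t=1/3$, so $N_t=-D_t-D_\rho/3=-A$.

Along this solution $m=c+\er(a^2)$. Thus the width $w=m+a-c=a+\er(a^2)$ is a regular parameter. The function $a-3m=a-3c+\er(a^2)$ is increasing in $a$. So the inequality in \eqref{cross} means that $c>0$ and $0<w\le w^*$, where $w^*=3c+\er(c^2)$. In this range we define $M=N(a^2)$, and \eqref{Masym} holds.

\subsubsection{Step 2: The sliding displacement function}

Suppose that a sliding cycle leaves $\s^s$ at $(-s,s^2)$, so that $s>(-c)_+$. Apply \eqref{rough} with $d=0$ and $\ell=\max(a,s)$. It gives $\mu=\er(\ell^2)$ and $a=2s-c+\er(\ell^2)$, so $\ell\le4s$. Then $\bar u=2c-2s+\er(s^2)$, and $\bar u<-s$ gives $c\le s/2+\er(s^2)$. All sliding cycles therefore lie in the region
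\begin{equation}\label{region}
-s<c\le 3s/4,\qquad |\mu|\le Ks^2,
\end{equation}
where $K$ is a large fixed constant.

In this region, let the $Y$-arc from $(2s,s^2)$ have data $a,\rho,D$ and endpoint $(\bar u,\bar r)$. Define
\[
\delta(s)=\bar r-\rr(\bar u;s)=2aD+J,\qquad J=s^2-\rr(\bar u;s)=\int_{\bar u}^{-s}\Psi\,dx .
\]
If $\bar u>-s$, we continue $\rr$ as a solution of \eqref{slide}. The sliding cycles are the zeros of $\delta$ with $\bar u<-s$. Put
\[
Q=A(2s-c)^2+4B(s-2c)^2,\qquad \delta^0=2(2s-c)(\mu+Q),\qquad \hat c=c/s,\qquad \hat\mu=\mu/s^2 .
\]

\begin{lemma}\label{lem:delta}
The following holds in the region \eqref{region}.
\begin{itemize}
\item[(a)] For $|\hat c|\le3/4$, we have $\delta=s^3G(s,\hat c,\hat\mu,\lambda)$, where $G$ is smooth up to $s=0$ and $s^3G(0,\hat c,\hat\mu,0)=\delta^0$.
\item[(b)] For $-1<\hat c\le-1/2$, put $H=\log\bigl(s/(s+c)\bigr)$. Then $\delta=\delta^0+o(s^3)$, $\delta_\mu=\delta^0_\mu+o(s)$ and
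\begin{equation}\label{ds}
\delta_s=\delta_s^0+o(s^2)-(2+o(1))\,s\,(e^{\mu\LL}-1),
\end{equation}
where $\LL\asymp H$ and $2\gamma\LL=(1+o(1))H+\er(1)$. At points where $\mu\LL=\er(s)$,
\begin{equation}\label{dss}
\delta_{ss}=\delta^0_{ss}+o(s)+\er(s^2H)+(1+o(1))\,\mu e^H/\gamma .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The data of the $Y$-arc are smooth in $(s,c,\mu,\lambda)$, with $a=2s-c+\er(s^2)$, $\rho=s^2+\er(s^3)$ and $D=\er(s^2)$. Hence $2aD/s^3$ is smooth in $(s,\hat c,\hat\mu,\lambda)$, up to $s=0$, for $-1\le\hat c\le3/4$. Lemma \ref{lem:Y} and the identity $3(s^2-c^2)=(2s-c)^2-(s-2c)^2$ give
\[
D=\mu+A(2s-c)^2-\chi_r(s-2c)^2/3+o(s^2).
\]
By the definition of $B$, it remains to compare $J$ with
\[
J^0=\frac k2\int_{2c-2s}^{-s}(x^2-s^2)\,dx=\frac k3(2s-c)(s-2c)^2 .
\]

(a) Put $x=s\hat x$ and $r=s^2\hat r$. Then $\psi/s$ is smooth and equals $\gamma(\hat c-\hat x)+o(1)$. It is bounded away from $0$ for $\hat x$ between $\bar u/s$ and $-1$. So $\Psi/s^2$ is smooth, and it equals $k(\hat x^2-\hat r)/2$ at $s=\lambda=0$. Since $d\hat r/d\hat x=\Psi/s=\er(s)$, the claim follows from the smooth dependence of solutions on parameters.

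(b) By \eqref{slide} and \eqref{slideest}, $J=J^0+o(s^3)$. Along the segment we have $\kappa_r=-(1+o(1))/(2\psi)$ and $\kappa_{rr}=\er(\psi^{-2})$. Therefore
\begin{equation}\label{Psir}
\Psi_r=-k/2+o(1)+\mu\kappa_r,\qquad \Psi_{rr}=\er\bigl(|\mu|\psi^{-2}+\psi^{-1}\bigr).
\end{equation}
Define
\[
\LL=-\int_{\bar u}^{-s}\kappa_r\,dx=\frac{1+o(1)}{2\gamma}\log\frac{c-\bar u}{c+s},\qquad
I=-\int_{\bar u}^{-s}\Psi_r\,dx=\mu\LL+\frac k2(s-2c)+o(s).
\]
The variational equation in $\mu$ gives
\[
J_\mu=-\Psi|_{\bar u}\,\bar u_\mu+\int_{\bar u}^{-s}\kappa\,\exp\Bigl(-\int_{\bar u}^x\Psi_r\Bigr)dx .
\]
Since $\mu$ is small, \eqref{Psir} shows that the exponential is $\er\bigl((s/(c-x))^{1/2}\bigr)$. As $\kappa=\er(s)$ and $\Psi=\er(s^2)$, we get $J_\mu=\er(s^2)$.

By \eqref{rs},
\[
J_s=2s(1-e^I)-\Psi|_{\bar u}\,\bar u_s .
\]
Here $\bar u_s=-2+o(1)$ and $\Psi|_{\bar u}=k(\bar u^2-s^2)/2+o(s^2)$. Since $J^0_s=2k(s-2c)(s-c)$, this gives \eqref{ds}.

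Now let $\mu\LL=\er(s)$. Then $I=\er(s)$, and $\partial_s\rr=\er(s)$ along the segment. We have
\[
J_{ss}=2(1-e^I)-2se^II_s-\frac{d}{ds}\bigl(\Psi|_{\bar u}\,\bar u_s\bigr).
\]
The first term is $-k(s-2c)+o(s)+\er(s^2H)$. For the second, \eqref{Psir} gives
\[
I_s=\Psi_r|_{-s}+\Psi_r|_{\bar u}\,\bar u_s-\int_{\bar u}^{-s}\Psi_{rr}\,\partial_s\rr\,dx
=\frac k2+o(1)-\frac{(1+o(1))\mu e^H}{2\gamma s}+\er(sH),
\]
because the integral is $\er(|\mu|e^H+sH)$. For the third, note that $\psi\asymp s$ at $x=\bar u$. There $\Psi_x=k\bar u+o(s)$, $\Psi_r=-k/2+o(1)$ and $\frac d{ds}\rr(\bar u;s)=2s+o(s)$. So the third term, with its sign, is $k(6s-8c)+o(s)$. The principal parts add up to $k(4s-6c)=J^0_{ss}$, which proves \eqref{dss}.
\end{proof}

By Lemma \ref{lem:delta}, $\delta=\delta^0+o(s^3)$ and $0<\delta_\mu\asymp s$ throughout \eqref{region}. Since $K$ is large, the equation $\delta=0$ has there a unique solution
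\begin{equation}\label{Mtilde}
\mu=\widetilde M(s;c,\lambda)=-Q+o(s^2),
\end{equation}
and $\widetilde M$ is smooth. For $|\hat c|\le3/4$, the quotient $\widetilde M/s^2$ is smooth in $(s,\hat c,\lambda)$ up to $s=0$.

\subsubsection{Step 3: Joining the two parts}

Along \eqref{Mtilde}, put $l=-s-\bar u=s-2c+\er(s^2)$. If $c\le0$, then $l>0$. If $c>0$, then $dl/ds=1+o(1)$, so $l>0$ exactly for $s>s^*$, where $s^*=2c+\er(c^2)$. At $s^*$ the zero of $\delta$ is a polycycle, so $2s^*-c=w^*$ by Step 1.

The width of a sliding cycle is $w=2s-c$. We define $M(w)=\widetilde M((w+c)/2)$ where $l\ge0$. Since $Q=Aw^2+B(w-3c)^2$, this proves (a), (b), (c) and (e).

It remains to check that $M$ is $C^1$ at $w^*$. Fix $c>0$ and $\lambda$, so that $l=\er(w-w^*)$. As $\Psi$ vanishes at the fold, $J=\er(l^2)$. On the sliding part we thus have
\[
D=-J/(2a)=\er(l^2),\qquad E=3\rho-(4s^2+2s\bar u+\bar u^2)=3aD-l^2=\er(l^2).
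\]
So the sliding part satisfies the equations in \eqref{cross} up to $\er((w-w^*)^2)$. It is therefore tangent to the crossing part at $w^*$.

\subsubsection{Final Step: Stability}

Trajectories near a sliding cycle leave $\s^s$ through the curve of visible folds. The return map $\Pi$ on this curve is defined by $\rr(\bar u(s);\Pi(s))=\bar r(s)$. At a fixed point,
\[
\partial_s\rr\cdot\Pi'=\bar r_s-\Psi\bar u_s=2s+\er(s^2)>0,\qquad \partial_s\rr\cdot(\Pi'-1)=\delta_s=-\delta_\mu\widetilde M' .
\]
By \eqref{rs}, this proves (d) for sliding cycles.

Near a crossing cycle, the return map $(a,\rho)\mapsto(a',\rho')$ is defined by $\rho'-a'D'=\rho+aD$ and $u^2+uv+v^2=3(\rho+aD)$, with $u=m-a$ and $v=m'+a'$. Hence $\Lambda$ is a multiplier if and only if the two linear forms
\[
(\Lambda-1)\,d\rho-a(\Lambda+1)\,dD,\qquad (3m-a)(dm-da)+\Lambda(3m+a)(dm+da)-3\,d\rho-3a\,dD
\]
are dependent. Put $\omega=2a/(3m+a)\in(0,1)$ and $\Lambda=1-\omega\zeta$. Note that $a=o(\omega)$, and that $m_a$ and $D_a$ are $\er(a)$. For bounded $\zeta$, the matrix of the forms in the basis $(da,d\rho)$ is
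\[
\begin{pmatrix}\er(a^2)&-\omega(\zeta+o(1))\\ 2a(1-\zeta+o(1))&-3+o(1)\end{pmatrix}.
\]
Its determinant, divided by $2a\omega$, is a real quadratic polynomial close to $\zeta(1-\zeta)$. The root near $1$ gives a multiplier in $(-1,1)$.

At $\zeta=0$ the two forms are $-2a\,dD$ and $-dE-3a\,dD$. The determinant there is
\[
4a^2(D_tE_\rho-D_\rho E_t)=-4a^2(3+o(1))N_t .
\]
So the root near $0$ has the sign of $N_t$, which is the sign of $M'$. This proves (d) for crossing cycles. \qed

\subsection{Proof of Theorem \ref{thm:diagram}}

By the \emph{sliding part} we mean the interval $w\ge w^*$ if $c>0$, and the whole domain of $M$ if $c\le0$.

\begin{lemma}\label{lem:crit}
Let $(A,B)\neq(0,0)$. Consider a sequence of critical points of $\widetilde M$ in the sliding part, with $(s,c,\lambda)\to0$ and $\hat c\to C\in[-1,1/2]$. Then $B\ne0$, and
\[
\theta=\frac{2(1-2C)}{2-C}\in[0,2)\quad\text{if } C>-1,\qquad 2\le\theta\le4\quad\text{if } C=-1 .
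\]
If $\theta\ne1$, then eventually $\sgn\widetilde M''=-\sgn(A+B)$ at these points.
\end{lemma}

\begin{proof}
At a critical point, $\delta=\delta_s=0$ and $\widetilde M''=-\delta_{ss}/\delta_\mu$. By \eqref{Mtilde},
\[
\delta^0_s=2(2s-c)Q_s+o(s^2),\qquad \delta^0_{ss}=8Q_s+16(2s-c)(A+B),
\]
where $Q_s=4A(2s-c)+8B(s-2c)$.

If $C>-1$, Lemma \ref{lem:delta} gives $\delta_s=\delta^0_s+o(s^2)$ and $\delta_{ss}=\delta^0_{ss}+o(s)$. Hence $Q_s=o(s)$, and all the claims follow.

Let $C=-1$. Then $H\to\infty$ and $Q_s=12(A+2B)s+o(s)$. By \eqref{Mtilde} and \eqref{ds},
\begin{equation}\label{corner}
\mu=-9(A+4B)s^2+o(s^2),\qquad \mu\LL=36(A+2B)s+o(s).
\end{equation}
Since $\LL>0$, this forces $(A+2B)(A+4B)\le0$. So $B\ne0$ and $2\le\theta\le4$.

Use the first relation in \eqref{corner} if $\theta<4$, and the second if $\theta>2$. In either case $\sgn\mu=-\sgn B=\sgn(A+B)$, and $s^2=\er(|\mu|H)$. Hence $s^2H=o(|\mu|e^H)$, and \eqref{dss} becomes
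\[
\delta_{ss}=\bigl(96(A+2B)+48(A+B)+o(1)\bigr)s+(1+o(1))\,\mu e^H/\gamma .
\]
Both terms have the sign of $A+B$.
\end{proof}

Arguing by contradiction along sequences, we obtain the following for $(A,B)\neq(0,0)$ and small $w_0,\e$.
\begin{itemize}
\item[(S1)] If $A(A+4B)>0$, that is, if $B=0$ or $\theta\notin[0,4]$, the sliding part has no critical point.
\item[(S2)] If $A+B\ne0$, it has at most one, since $\widetilde M''$ has the sign of $-(A+B)$ at each of them. A critical point requires $c>0$ if $\theta<1$, and $c<0$ if $\theta>1$.
\item[(S3)] If $A+B=0$, all its critical points have $\hat c=o(1)$.
\end{itemize}

Now let $A(A+B)(A+4B)\ne0$. There is no critical point with $w\le w^*$, since $N_t=-A+o(1)$. So (S1) and (S2) give uniqueness and the necessity of the stated conditions.

For existence, note that $M'$ has the sign of $-(A+B)$ where $|\hat c|$ is small. If $c>0$, then $M'(w^*)$ has the sign of $-A$, which is the opposite sign when $0<\theta<1$. If $c<0$, fix $c$ and let $s\downarrow-c$. Then $\LL\to\infty$, while $\mu=\widetilde M(s)$ stays away from $0$ and has the sign of $-(A+4B)$. The last term of \eqref{ds} dominates, so $M'$ has the sign of $-(A+4B)$. This is the opposite sign when $1<\theta<4$.

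Items 1, 2 and 3 are the values of $M$ at $w\downarrow0$, at $w^*$ and at $w\downarrow-3c$, given by \eqref{Masym}. In item 3 the limit exists because $M$ is monotone near the endpoint. The point $(-s,s^2)$ tends to $q$, and the cycles converge as in the proof of Theorem \ref{thm:limit}.

For item 4 with $\theta\le2$, Lemma \ref{lem:crit} gives $s\asymp|c|$ and $Q_s=o(s)$. The critical value of the quadratic $Q(\cdot,c)$ is $9ABc^2/(A+B)$, as required. If $2<\theta<4$, then $C=-1$, and \eqref{corner} gives the value of $\mu$ and
\[
H=(2\gamma+o(1))\LL=\frac1{|c|}\Bigl(8\gamma\,\frac{\theta-2}{4-\theta}+o(1)\Bigr).
\]
The distance from $(-s,s^2)$ to $q$ is comparable to $s+c=se^{-H}$. \qed

\subsection{Proof of Theorem \ref{thm:cycl}}

We use repeatedly a consequence of Rolle's theorem. If a smooth function has a zero of order $n$, then its small smooth deformations have at most $n$ zeros, with multiplicity, in a fixed neighborhood of that zero.

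\subsubsection{Step 1: Upper bounds}

Crossing cycles solve $N(t;c,\lambda)=\mu$, so there are at most $\nu_c$ of them. Since $M$ is $C^1$, the total number of cycles exceeds the number of critical points of $M$ by at most one.

Let $A\ne0$. Then all critical points lie in the sliding part. By (S1) there is at most one cycle if $A(A+4B)>0$. By (S2) there are at most $2=\nu_s$ cycles if $A+B\ne0$.

Let $A\neq0$ and $A+B=0$. The quotient $\widetilde M'(s)/s$ is smooth in $(s,\hat c,\lambda)$ near the origin, and it equals $-12A\hat c$ at $s=\lambda=0$. Its zero set there is a smooth graph $\hat c=\widehat C(s,\lambda)$. The function $\widehat C(\cdot,0)$ has the same order as $\widetilde M'(s;0,0)/s$, namely $\nu_s-2$. By (S3), all critical points solve $s\,\widehat C(s,\lambda)=c$. So there are at most $\nu_s-1$ of them, and at most $\nu_s$ cycles.

Let $A=0$ and $B\ne0$. The function $N_t$ has at most $\nu_c-1$ zeros in a fixed interval $[0,t_0]$, and $N_t(t_0)$ has the sign of $-A_*$. With (S2), this gives at most $\nu_c$ critical points and $\nu_c+1$ cycles.

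Suppose in addition that $A_*B>0$ and that there is a critical point corresponding to a sliding cycle. By (S2), $c>0$ and $M'(w^*)$ has the sign of $B$. Then $N_t$ has a zero between the value $t^*$ at the polycycle and $t_0$. So at most $\nu_c-2$ of its zeros lie in $(0,t^*]$. Hence for $A_*B>0$ there are always at most $\nu_c-1$ critical points and $\nu_c$ cycles.

\subsubsection{Step 2: Creating crossing cycles}

Let $a,m,D$ be the data of $Z_0$. Take a small $\eta$ and a polynomial $P$ with small coefficients. Keep $X$, and push $Y_0$ forward by
\[
(x,r,z)\longmapsto\bigl(x+\eta,\ r-aP(a^2),\ z\bigr),\qquad a=a(x,r).
\]
This is an unfolding of the form \eqref{nf}. Its functions in Lemma \ref{lem:Y} are $m+\eta$ and $D+P(t)$, and $c=\eta+\er(\eta^2)$.

Let $\rho=R_\eta(t)$ solve $3\rho=3(m+\eta)^2+t$, and put $D^\eta(t)=D(t,R_\eta(t))$. The equations in \eqref{cross} reduce to $D^\eta+P=0$. The function $D^0$ has order $\nu_c$, because it differs from $N(\cdot\,;0,0)$ by a nonvanishing factor.

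Take a finite $\nu\le\nu_c$, a small $\eta>0$ and distinct points $t_1,\dots,t_\nu\in(0,\eta^2)$. Let $P$ be the polynomial of degree less than $\nu$ that interpolates $-D^\eta$ at these points. As $\eta\to0$, it tends to the corresponding Taylor polynomial of $-D^0$, which is zero. Adding a small multiple of $\prod(t-t_i)$ makes the $t_i$ simple zeros of $D^\eta+P$. Since $\sqrt{t_i}<\eta<3(m+\eta)$, they give $\nu$ isolated crossing cycles. The crossing cyclicity is therefore $\nu_c$. This also settles the first and third lines of the theorem.

Let $A=0$ and $A_*B<0$, and take $\nu=\nu_c$. Then $t_1,\dots,t_\nu$ are all the zeros of $N-\mu$ in $[0,t_0]$. So $M(w^*)-\mu$ has the sign of $-A_*$. By \eqref{Masym}, $\mu=o(c^2)$ and $M(6c)-\mu=-9Bc^2+o(c^2)$, which has the opposite sign. This gives one more cycle and settles the fourth line.

\subsubsection{Final Step: Creating sliding cycles}

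It remains to treat the second line, where $0<\theta\le4$. If $\theta\ne1,4$, Theorem \ref{thm:diagram} gives two cycles near the saddle-node.

For the other two values, keep $X$ and push $Y_0$ forward by
\[
(x,r,z)\longmapsto\bigl(x,\ r+zh(x),\ z\bigr),\qquad h(x)=\sum_{i=0}^n\lambda_ix^i .
\]
This map is the identity on $\s$. So $m$, $D$ and $g|_\s$ are unchanged, while $\varphi|_\s$ becomes $\varphi+hg$. In particular $A$ is unchanged and $B$ becomes $B+\lambda_0/24$. If $\theta=4$, arbitrarily small values of $\lambda_0$ give $2<\theta<4$, and hence two cycles arbitrarily close to the origin.

Let $\theta=1$, so that $\nu_s\ge3$. At $c=\mu=\lambda=0$, the variational equation of \eqref{slide} gives
\[
\frac{\partial\delta}{\partial\lambda_i}=(1+o(1))\int_{-2s}^{-s}x^i\,\frac{x^2-s^2}2\,dx=(b_i+o(1))\,s^{i+3},\qquad b_i\ne0 .
\]
So the map sending $\lambda$ to the Taylor coefficients of orders $2,\dots,n+2$ of $s^2G(s,0,0,\lambda)$ has an invertible triangular Jacobian. By Lemma \ref{lem:delta}(a),
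\[
\delta/s=s^2G(s,0,0,\lambda)+cs\,G_1+\mu\,G_2,
\]
where $G_1,G_2$ are smooth in $(s,\hat c,\hat\mu,\lambda)$, with $G_1(0)=48A$ and $G_2(0)=4$. Since $G_2(0)\ne0$, the function $s^2G(s,0,0,0)$ has order $\nu_s$.

Suppose that $\nu=\nu_s$ is finite, and take $n=\nu-3$. Choose a polynomial $\pi(\xi)=\sum_{i=0}^\nu\pi_i\xi^i$ with $\nu$ simple positive roots, where $\pi_\nu$ is the leading Taylor coefficient of $s^2G(s,0,0,0)$. For small $\eta>0$, put
\[
\mu=\eta^\nu\pi_0/4,\qquad c=\eta^{\nu-1}\pi_1/(48A).
\]
Choose $\lambda=\er(\eta)$ so that the coefficient of $s^i$ in $s^2G(s,0,0,\lambda)$ is $\eta^{\nu-i}\pi_i$ for $2\le i<\nu$. At $s=\eta\xi$, both $\hat c$ and $\hat\mu$ tend to $0$ as $\eta\to0$, because $\nu\ge3$. Therefore $\eta^{-\nu}\delta/s\to\pi(\xi)$ in $C^1$ on compact subsets of $(0,\infty)$. This gives $\nu$ isolated sliding cycles.

If $\nu_s=\infty$, take any $\nu\ge3$, any $\pi$ of degree $\nu$ with $\nu$ simple positive roots, and $n=\nu-2$. Use the same choices with $\eta\pi$ in place of $\pi$, prescribing also the coefficient of $s^\nu$. Then $\eta^{-\nu-1}\delta/s\to\pi(\xi)$, so the cyclicity is infinite. \qed

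\end{document}
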